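\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\E{\mathbf{E}}

\newtheorem{theo}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{prop}{\hspace*{\parindent}Proposition}
\newcounter{theremark}
\newcommand{\rem}{\par\refstepcounter{theremark}\textbf{Remark \arabic{theremark}.} }
\title{Log-concavity of hypergeometric-like functions\\ under arbitrary real shifts of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} We give necessary and sufficient conditions for hypergeometric-like series to be coefficientwise log-concave in a parameter. The series $\sum f_nR(\mu)R(\mu+1)\cdots R(\mu+n-1)x^n/n!$ with positive log-concave $\{f_n\}$ has this property exactly when $R$ is concave. This covers ${_pF_q}$ with any group of upper and lower parameters shifted simultaneously. For series in arbitrary quotients of gamma functions we find all parameter values for which the property holds on some half-line for every log-concave $\{f_n\}$. We also prove the monotonicity conjecture of Karp and Sitnik, a conjecture of Kalmykov and Karp, and three conjectures of Karp and Zhang. Other conjectures of Kalmykov and Karp are false as stated, and we prove corrected versions of them.}
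\end{center}

\bigskip

\paragraph{1. Introduction.} Barnard, Gordy and Richards \cite{BGR} proved a Tur\'an type inequality for the Kummer function ${_1F_1}(a;c;x)$ with respect to $a$. Karp and Sitnik \cite{KS} found that it is shared by a large class of series. To describe their result, let $u_0,u_1,\ldots$ be non-negative continuous functions on an interval $I$ and put
\begin{equation}\label{eq:F}
F(\mu,x)=\sum_{n=0}^{\infty}f_nu_n(\mu)x^n,\qquad f_n\ge0.
\end{equation}
The series $F$ is called \emph{coefficientwise log-concave} on $I$ if
\begin{equation}\label{eq:Turan}
F(a+\delta,x)F(b,x)-F(b+\delta,x)F(a,x)
\end{equation}
has non-negative coefficients at all powers of $x$ whenever $a<b$, $\delta>0$ and $a,b+\delta\in I$. This implies log-concavity of $\mu\mapsto F(\mu,x)$ at every $x>0$ where the series converges. Coefficientwise log-convexity is defined by the opposite sign. A non-negative sequence $\{f_n\}$ is log-concave if it has no internal zeros and $f_n^2\ge f_{n-1}f_{n+1}$. We call the family $\{u_n\}$ \emph{admissible} on $I$ if (\ref{eq:F}) is coefficientwise log-concave on $I$ for every log-concave $\{f_n\}$. By \cite[Theorem~1]{KS}, whose proof uses an idea of Nazarov, the family $\{(\mu)_n/n!\}$ is admissible on $(0,\infty)$. Here $(\mu)_n=\Gamma(\mu+n)/\Gamma(\mu)$.

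The general problem behind \cite{KS} was formulated by Kalmykov and Karp \cite{KK1,KK2}. It asks the same question for any number of gamma factors. Keeping the factor $1/n!$, we can write the families in question as
\begin{equation}\label{eq:general}
u_n(\mu)=\chi(\mu)\frac{\phi(\mu+n)}{n!},\qquad
\phi(s)=\frac{\Gamma(a_1+s)\cdots\Gamma(a_p+s)}{\Gamma(b_1+s)\cdots\Gamma(b_q+s)},
\end{equation}
where $\chi$ is another quotient of the same form. The choice $\chi=1/\phi$ gives the generalized hypergeometric function with a group of parameters shifted by $\mu$.

Log-convexity of such series can be obtained from additivity or from integral representations, see \cite{Derbazi,KK3,KS}. The existing approach to log-concavity pairs the terms of a Cauchy product and counts sign changes. It has reached arbitrary real shifts only for a few individual families, such as $1/(n!\Gamma(\mu+n))$ in \cite{KK1} and $(\mu)_{2n}/(2n-1)!$ in \cite{KZ}. Already for one ratio of gamma functions \cite{KK2}, and for the series $\sum\phi(\mu+n)x^n/n!$ in \cite{KK3}, one of the shifts $\delta$ and $b-a$ had to be an integer. Real shifts were left as conjectures in \cite{KK1,KK2,KK3,KZ}.

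Our two main results are the following.

\smallskip
(A) \emph{For a positive continuous function $R$, the family $R(\mu)\cdots R(\mu+n-1)/n!$ is admissible on $(0,\infty)$ if and only if $R$ is concave} (Theorem~\ref{th:concave}).

\smallskip
(B) \emph{The family \emph{(\ref{eq:general})} is admissible on some half-line $[\mu_0,\infty)$ if and only if $p\le q+1$ and two explicit gamma quotients are log-concave near infinity} (Theorem~\ref{th:class}).

\smallskip
\noindent The theorem of Karp and Sitnik is the borderline case $R(s)=s$ of (A). The condition in (B) can be read off from power sums of the parameters. We do not find the least possible $\mu_0$ in general, but we show that it has no bound independent of the parameters. For a class containing $1/\Gamma(\mu+n)$ we can drop the factorial and give the best common threshold. Finally, we prove that the quotient of the two products in (\ref{eq:Turan}) is monotone in $x$ for a wide class of series. For the Kummer function this was conjectured in \cite{KS}, and we know of no earlier proof.

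Section~2 contains four theorems on general series. In Section~3 we apply them to hypergeometric functions and to the conjectures of \cite{KK1,KK2,KK3,KS,KZ}. A different continuation of \cite{KS}, which concerns determinants and zeros for the single family $(\mu)_n/n!$, can be found in \cite{Karp,Zweiman}.

\paragraph{2. General theorems.} Series are formal unless a value of $x$ is specified. In this section all $u_n$ are positive, and a dot denotes differentiation in $\mu$.

\begin{prop}\label{pr:W}
Let $u_n\in C^1(I)$. The series \emph{(\ref{eq:F})} is coefficientwise log-concave \emph{(}log-convex\emph{)} on $I$ if and only if
\[
W_m=\sum_{k=0}^mf_kf_{m-k}\bigl[\dot u_k(a)u_{m-k}(b)-u_k(a)\dot u_{m-k}(b)\bigr]
\]
is non-negative \emph{(}non-positive\emph{)} for all $m\ge0$ and all $a<b$ in $I$.
\end{prop}
\textbf{Proof.} For necessity, differentiate (\ref{eq:Turan}) at $\delta=0$. Conversely, the coefficient at $x^m$ in $F(c-t,x)F(c+t,x)$ is an even function of $t$. Its derivative is $-W_m$ evaluated at the points $c-t$, $c+t$. Take $c=(a+b+\delta)/2$ and compare $t=|b-a-\delta|/2$ with $t=(b-a+\delta)/2$.~$\square$

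We will use four simple observations.

(i) For log-concave $\{f_n\}$ the numbers $f_kf_{m-k}$ are symmetric about $k=m/2$ and non-decreasing for $k\le m/2$.

(ii) Coefficientwise log-concavity and log-convexity survive termwise limits. In particular, it suffices to test admissibility on positive sequences: continue $\{f_n\}$ outside its support by rapidly decaying geometric progressions.

(iii) Admissibility is preserved if all $u_n$ are multiplied by one positive log-concave function of $\mu$.

(iv) If every $u_n\in C^1(I)$ is non-decreasing and concave, then $\{u_n\}$ is admissible. Indeed, omitting $x$, we have $\sum W_mx^m=(\dot F(a)-\dot F(b))F(b)+(F(b)-F(a))\dot F(b)$.

\rem The series (\ref{eq:F}) is coefficientwise log-convex for all $f_n\ge0$ if and only if each $u_n$ is log-convex. Necessity is seen from one-term series. For sufficiency, note that each coefficient of $F(c-t,x)F(c+t,x)$ is then even and convex in $t$. Thus the difficulty of the general problem lies in log-concavity.

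The next lemma replaces the counting of sign changes. For constant $c_j$ it is an infinitesimal form of the preservation theorem of Proschan and Sethuraman \cite{PrS}. We need to let $c_j$ vary.

\begin{lemma}\label{lm:gen}
Suppose that $u_n\in C^1(I)$, that each $u_{n+1}/u_n$ is non-decreasing on $I$, and that
\begin{equation}\label{eq:gen}
\dot u_n(\mu)=\sum_{j=1}^nc_j(\mu,n-j)\,u_{n-j}(\mu),\qquad n\ge0,
\end{equation}
with $c_j\ge0$. If every $c_j(\mu,k)$ is non-increasing in $\mu$ and in $k$, then $\{u_n\}$ is admissible. If every $c_j(\mu,k)$ is non-decreasing in $\mu$ and in $k$, then $F$ is coefficientwise log-convex for every positive log-convex $\{f_n\}$.
\end{lemma}
\textbf{Proof.} Let $f_n>0$. Put $U_k=f_ku_k$ and $C_{j,k}(\mu)=c_j(\mu,k)f_{k+j}/f_k$. By (\ref{eq:gen}), $\dot F=\sum_{j\ge1}\sum_{k\ge0}C_{j,k}U_kx^{k+j}$. In the first case $C_{j,k}(\mu)$ is non-increasing in $\mu$ and $k$, so that
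\begin{align*}
W_m&=\sum_{j\ge1}\ \sum_{k+l=m-j}U_k(a)U_l(b)\,[C_{j,k}(a)-C_{j,l}(b)]\\
&\ge\sum_{j\ge1}\ \sum_{k+l=m-j}U_k(a)U_l(b)\,[C_{j,k}(a)-C_{j,l}(a)]\\
&=\sum_{j\ge1}\ \sum_{\substack{k+l=m-j\\ k<l}}[U_k(a)U_l(b)-U_l(a)U_k(b)]\,[C_{j,k}(a)-C_{j,l}(a)]\ge0.
\end{align*}
The first bracket in the last sum is non-negative because $u_l/u_k$ is non-decreasing. In the second case both displayed inequalities are reversed.~$\square$

For a continuous function $R:(0,\infty)\to(0,\infty)$ write
\begin{equation}\label{eq:FR}
[\mu]_n=\prod_{i=0}^{n-1}R(\mu+i),\qquad F_R(\mu,x)=\sum_{n=0}^\infty f_n\frac{[\mu]_n}{n!}x^n.
\end{equation}

\begin{theo}\label{th:concave}
\emph{a)} Let $\{f_n\}$ be positive and log-concave. Then $F_R$ is coefficientwise log-concave on $(0,\infty)$ if and only if $R$ is concave.

\emph{b)} Let $\{f_n\}$ be positive and log-convex, and let $R$ be non-decreasing. Then $F_R$ is coefficientwise log-convex on $(0,\infty)$ if and only if $R$ is convex.
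\end{theo}
\textbf{Proof.} The coefficient at $x$ in (\ref{eq:Turan}) equals
\[
f_0f_1[R(a+\delta)+R(b)-R(b+\delta)-R(a)],
\]
which gives necessity in both parts.

Let $R$ be concave. Being positive on a half-line, it is non-decreasing. We may assume it smooth: replace it by $\int R(s+\varepsilon t)\omega(t)dt$, where $\omega$ is a smooth probability density supported in $(0,1)$, and use (ii). Put $u_n=[\mu]_n/n!$ and $R_i=R(\mu+i)$. The ratio $u_{n+1}/u_n=R_n/(n+1)$ is non-decreasing in $\mu$. For $0\le i<n$ we have the Newton type expansion
\[
\frac{[\mu]_n}{R_i}=\sum_{k=i}^{n-1}[\mu]_k\prod_{l=k+1}^{n-1}(R_l-R_i).
\]
Indeed, the two sides agree for $n=i+1$, and both satisfy $T_{n+1}=(R_n-R_i)T_n+[\mu]_n$. Substituting this into $n!\,\dot u_n=\sum_{i<n}\dot R_i[\mu]_n/R_i$, we obtain (\ref{eq:gen}) with
\[
c_j(\mu,k)=\frac{k!}{(k+j)!}\sum_{i=0}^k\dot R_i\prod_{l=1}^{j-1}(R_{k+l}-R_i)=\frac1j\sum_{i=0}^k\pi_k(i)Q(\mu,k,i),
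\]
where
\[
\pi_k(i)=\frac{j\,(k-i+1)_{j-1}}{(k+1)_j},\qquad
Q(\mu,k,i)=\dot R_i\prod_{l=1}^{j-1}\frac{R_{k+l}-R_i}{k+l-i}.
\]
Each factor of $Q$ is the slope of a tangent or a chord of $R$. Hence $Q$ is non-negative and non-increasing in each of $\mu$, $k$, $i$. In particular, $c_j$ is non-negative and non-increasing in $\mu$. Next,
\[
\sum_{i=r}^k\pi_k(i)=\frac{(k-r+1)_j}{(k+1)_j}=\prod_{l=1}^j\Bigl(1-\frac r{k+l}\Bigr),\qquad0\le r\le k+1.
\]
So $\pi_k$ is a probability distribution whose tails grow with $k$. Summation by parts now gives
\[
\sum_{i=0}^{k+1}\pi_{k+1}(i)Q(\mu,k+1,i)\le\sum_{i=0}^k\pi_k(i)Q(\mu,k+1,i)\le\sum_{i=0}^k\pi_k(i)Q(\mu,k,i).
\]
Thus $c_j$ is non-increasing in $k$, and Lemma~\ref{lm:gen} proves a). If $R$ is convex and non-decreasing, then $Q$ is non-negative and non-decreasing in each variable. The last two inequalities are reversed, and Lemma~\ref{lm:gen} proves b).~$\square$

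We turn to the families built from $\phi(\mu+n)$ with log-concave $\phi$. Here $u_{n+1}/u_n$ decreases, and Lemma~\ref{lm:gen} does not apply. Recall that a Bernstein function is a non-negative function on $(0,\infty)$ with completely monotone derivative.

\begin{theo}\label{th:Bernstein}
Let $\phi\in C^1(0,\infty)$ be positive and log-concave. Suppose that $\rho(s)=\phi(s)/\phi(s+1)$ is a Bernstein function. Then for $1<a<b$ and $m\ge0$
\begin{equation}\label{eq:window}
\sum_{k=0}^m\bigl[\phi'(a+k)\phi(b+m-k)-\phi(a+k)\phi'(b+m-k)\bigr]\ge0,
\end{equation}
and the family $\{\phi(\mu+n)\}$ is admissible on $[1,\infty)$.
\end{theo}
\textbf{Proof.} If the derivative in (\ref{eq:window}) is replaced by a unit shift, the sum telescopes, as in \cite{KK1}. We therefore represent the derivative as the logarithm of the shift, that is, as an integral of its resolvents.

By \cite[Chapter~5]{SSV} there is a subordinator $\xi$, possibly killed (sent to $+\infty$), with $\E e^{-s\xi_t}=e^{-t\rho(s)}$. Let $\mathbf e$ be an independent standard exponential variable. For $s>0$ put
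\[
I_s=\int_0^\infty e^{-\xi_t}\,\mathbf 1\{s\xi_t<\mathbf e\}\,dt.
\]
This variable is positive and non-increasing in $s$. We claim that
\begin{equation}\label{eq:Mellin}
\E I_s^z=\Gamma(z+1)\frac{\phi(s+1+z)}{\phi(s+1)},\qquad z\ge0.
\end{equation}
This is the known moment formula for exponential functionals \cite{BY,CPY,PS}, and we recall its proof. Let $\eta_t=\xi_t$ while $s\xi_t<\mathbf e$, and $\eta_t=\infty$ afterwards. By lack of memory of $\mathbf e$, the process $\eta$ is a killed subordinator with $\E e^{-z\eta_t}=e^{-t\rho(s+z)}$. In particular, $\E I_s<\infty$. Put $A_t=\int_t^\infty e^{-\eta_r}dr$. For $z\ge1$ we have $I_s^z=z\int_0^\infty e^{-\eta_t}A_t^{z-1}dt$. Given $\eta_t$, the variable $A_t$ is distributed as $e^{-\eta_t}$ times an independent copy of $I_s$. Hence
\[
\E I_s^z=\frac{z}{\rho(s+z)}\,\E I_s^{z-1}.
\]
The function $g(z)=\phi(s+1)\E I_s^z/\phi(s+1+z)$ is therefore finite and log-convex on $[0,\infty)$, with $g(0)=1$ and $g(z)=zg(z-1)$. The Bohr--Mollerup theorem gives (\ref{eq:Mellin}).

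For $\lambda>0$ define $h_\lambda(s)=\phi(s+1)\E e^{-\lambda I_s}$. By (\ref{eq:Mellin}), $\E I_s^n\le n!/\rho(s+1)^n$, and $h_\lambda(s)=\sum_{n\ge0}(-\lambda)^n\phi(s+1+n)$ for small $\lambda$. Consequently
\begin{equation}\label{eq:resolvent}
h_\lambda(s-1)+\lambda h_\lambda(s)=\phi(s),\qquad s>1,
\end{equation}
first for small $\lambda$ and then, by analyticity, for all $\lambda>0$. It follows that
\begin{equation}\label{eq:hratio}
\lambda\frac{h_\lambda(s+1)}{h_\lambda(s)}=\frac1{\E e^{-\lambda I_s}}-1\quad\text{is non-increasing in }s>0.
\end{equation}
Differentiating (\ref{eq:Mellin}) at $z=0+$, by monotone convergence, we get $\E\log I_{s-1}=\Gamma'(1)+\phi'(s)/\phi(s)$. Frullani's integral and (\ref{eq:resolvent}) give, for $s,t>1$,
\[
\frac{\phi'(s)}{\phi(s)}-\frac{\phi'(t)}{\phi(t)}
=\int_0^\infty\E\bigl(e^{-\lambda I_{t-1}}-e^{-\lambda I_{s-1}}\bigr)\frac{d\lambda}\lambda
=\int_0^\infty\Bigl[\frac{h_\lambda(s)}{\phi(s)}-\frac{h_\lambda(t)}{\phi(t)}\Bigr]d\lambda.
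\]
The expectation and the integral may be interchanged because the integrand has constant sign. Multiply by $\phi(s)\phi(t)$ and use (\ref{eq:resolvent}) again:
\[
\phi'(s)\phi(t)-\phi(s)\phi'(t)=\int_0^\infty\bigl[h_\lambda(s)h_\lambda(t-1)-h_\lambda(s-1)h_\lambda(t)\bigr]d\lambda.
\]
The sum in (\ref{eq:window}) now telescopes to
\[
\int_0^\infty\bigl[h_\lambda(a+m)h_\lambda(b-1)-h_\lambda(a-1)h_\lambda(b+m)\bigr]d\lambda,
\]
which is non-negative by (\ref{eq:hratio}).

The passage to general $\{f_n\}$ is standard (cf.\ \cite{WY}). By (i), the sequence $f_kf_{m-k}$ is a non-negative combination of the indicators of the intervals $r\le k\le m-r$. The sum over such an interval is (\ref{eq:window}) with $a+r$, $b+r$, $m-2r$ in place of $a$, $b$, $m$. So $W_m\ge0$. The endpoint $\mu=1$ is included by continuity.~$\square$

When the factor $1/n!$ is present and $\mu$ is large, the Bernstein condition can be replaced by mild regularity.

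\begin{theo}\label{th:large}
Let $\phi$ be a positive $C^4$ function on a half-line and put $\kappa=-(\log\phi)''$. Suppose that for some $K>0$ and $\nu\ge1$
\[
\kappa(s)\sim Ks^{-\nu},\qquad\kappa'(s)=O(s^{-\nu-1}),\qquad\kappa''(s)=O(s^{-\nu-2}),\qquad s\to\infty.
\]
Then $\{\phi(\mu+n)/n!\}$ is admissible on some half-line $[\mu_0,\infty)$.
\end{theo}
\textbf{Proof.} The constants implied by $\ll$ and $\asymp$ depend only on $\phi$, and $\mu_0$ is taken large. Fix $\mu_0\le a<b$ and $m\ge0$. Put
\[
c=\frac{a+b+m}2,\qquad d=\frac{b-a}2,\qquad G(y)=e^{-V(y)}=\frac{\phi(c-y)\phi(c+y)}{\phi(c)^2}.
\]
Only the values $|y|\le c-\mu_0+1$ will occur. There $V''(y)=\kappa(c-y)+\kappa(c+y)>0$, so $G$ is even, at most $1$, and decreasing for $y\ge0$. Set $w(m/2-k)=\binom mkf_kf_{m-k}$, and $w(v)=0$ for $|v|>m/2$. Then
\[
m!\,W_m=-\phi(c)^2S,\qquad S=\sum_vw(v)G'(v+d).
\]
The function $w$ is even. By (i) and $\binom m{k-1}/\binom mk=k/(m-k+1)$,
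\begin{equation}\label{eq:w}
w(v)-w(v+1)\ge\frac{v+1/2}{c}\,w(v),\qquad v\ge0.
\end{equation}
We must show that $S\le0$.

\emph{Reduction to $d<1/2$.} Write $d=d_0+l/2$ with an integer $l\ge0$ and $0\le d_0<1/2$. After a shift of the index, $S=\sum w(v-l/2)G'(v+d_0)$. Replace $w(v-l/2)$ by $w(|v|+l/2)$. This changes nothing for $v\le0$, and can only lower the weights for $v>0$, where $G'(v+d_0)\le0$. So $S$ does not decrease. The new weight is even, vanishes for $|v|>m/2$ and satisfies (\ref{eq:w}). Only these properties are used below. Hence we may assume that $0\le d<1/2$, with $v$ running over $\mathbb Z$ or $\mathbb Z+1/2$.

\emph{Estimates of $G$.} Put $\kappa_0=\kappa(c)\asymp c^{-\nu}\le1/c$. For $|y|\le c/2+2$ we have
\[
V''\asymp\kappa_0,\qquad|V'|\asymp\kappa_0|y|\ll1,\qquad|V'''|\ll\kappa_0/c,\qquad|V^{(4)}|\ll\kappa_0/c^2.
\]
Also $|G^{(4)}|\ll(V'^4+V''^2+|V'V'''|+|V^{(4)}|)G$. Thus for $|v|\le c/2$ and $|t|\le1$
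\begin{equation}\label{eq:G4}
G(v+t)\asymp G(v),\qquad|G^{(4)}(v+t)|\ll\frac{\kappa_0}c\Bigl(1+\frac{v^4}{c^2}\Bigr)G(v).
\end{equation}
On the whole range we have the crude bound $|G^{(4)}|\ll c^4$.

\emph{Estimates of the weights.} Put $P=wG$ and
\[
Z=\sum_{v\ge0}P(v),\qquad M=\sum_{0\le v\le c/2}(v+1)\bigl(w(v)-w(v+1)\bigr)G(v).
\]
Let $v_0\in\{0,1/2\}$ be the least non-negative value of $v$. Then $w(v_0)\ll Z$, and (\ref{eq:w}) gives $w(v)\le w(v_0)\exp(-(v^2-v_0^2)/(2c))$. Hence
\begin{equation}\label{eq:tail}
w(v)\ll e^{-c/8}Z,\qquad v>c/2.
\end{equation}
Since $G$ decreases, $P$ also satisfies (\ref{eq:w}). For $r=1$ and $r=3$, summation by parts yields
\[
\sum_{v\ge0}(v+1)^{r+1}P(v)\le2c\sum_{v\ge0}(v+1)^r\bigl(P(v)-P(v+1)\bigr)\ll c\sum_{v\ge0}(v+1)^{r-1}P(v).
\]
Therefore
\begin{equation}\label{eq:moment}
\sum_{v\ge0}v^4P(v)\ll c^2Z.
\end{equation}
For $0\le v\le c/2$ we have $G(v)-G(v+1)\ll(v+1)G(v)/c$. By (\ref{eq:w}) this implies $P(v)-P(v+1)\ll(w(v)-w(v+1))G(v)$. Together with (\ref{eq:tail}) we get
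\[
Z\le\sum_{v\ge0}(v+1)\bigl(P(v)-P(v+1)\bigr)\ll M+c^2e^{-c/8}Z.
\]
As $c\ge\mu_0$ is large, $Z\ll M$.

\emph{Conclusion.} Write $G'(y)=[G(y+\frac12)-G(y-\frac12)]+H(y)$ and split $S=S_1+S_2$ accordingly. Summing by parts and pairing $v$ with $-v-1$, we find
\[
-S_1=\sum_{v\ge0}\bigl(w(v)-w(v+1)\bigr)\bigl[G(v+\tfrac12-d)-G(v+\tfrac12+d)\bigr].
\]
All terms are non-negative. For $v\le c/2$ the last bracket is the integral of $V'G$ over $[v+\frac12-d,v+\frac12+d]$, which is $\gg d\kappa_0(v+1)G(v)$. So $-S_1\gg d\kappa_0M\gg d\kappa_0Z$.

The function $H$ is odd, so $S_2=\sum_vw(v)(H(v+d)-H(v))$. By Taylor's formula, $|H'(y)|\le\max_{|t|\le1/2}|G^{(4)}(y+t)|$. Now (\ref{eq:G4})--(\ref{eq:moment}) give
\[
|S_2|\le d\sum_vw(v)\max_{|t|\le1}|G^{(4)}(v+t)|\ll d\Bigl(\frac{\kappa_0}c+c^5e^{-c/8}\Bigr)Z.
\]
Since $\kappa_0\asymp c^{-\nu}$, we have $|S_2|\le-S_1$ once $\mu_0$ is large enough. The choice of $\mu_0$ does not depend on $a$, $b$, $m$ or $\{f_n\}$.~$\square$

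The last theorem of this section concerns the dependence on $x$. The normalized terms of $F_R$ form the stationary distribution of a birth and death chain. The argument below is a stationary counterpart of the directional concavity method of Shaked and Shanthikumar \cite{ShSh}.

\begin{theo}\label{th:monotone}
Let $R$ be positive and concave on $(0,\infty)$, and let $f_n>0$. Suppose that the sequence $d_0=0$, $d_n=nf_{n-1}/f_n$ is convex. Then for $x>0$ inside the disk of convergence the function $\mu\mapsto\partial_x\log F_R(\mu,x)$ is concave on $(0,\infty)$. Consequently, for $b>a>0$ and $\delta>0$ the quotient
\[
\frac{F_R(b+\delta,x)F_R(a,x)}{F_R(a+\delta,x)F_R(b,x)}
\]
is non-increasing in $x$ on this range.
\end{theo}
\textbf{Proof.} The disk does not depend on $\mu$, since $[\mu]_n$ is non-decreasing in $\mu$ and $[\mu+1]_n/[\mu]_n=O(n)$. Fix $x$ and $N\ge2$. Let $p_0,\ldots,p_N$ be the probabilities proportional to $f_n[\mu]_nx^n/n!$, and let $M=\sum np_n$. As $N\to\infty$, $M$ tends to $x\partial_x\log F_R$. So it suffices to show that $M$ is concave in $\mu$. As before, we may assume $R$ smooth.

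Put $\beta_n=xR(\mu+n)$, so that $p_n\beta_n=p_{n+1}d_{n+1}$ for $n<N$. Given $g_0,\ldots,g_N$, consider the system
\begin{equation}\label{eq:Poisson}
\beta_nJ_n-d_nJ_{n-1}=\bar g-g_n\quad(0\le n\le N),\qquad J_{-1}=J_N=0,
\end{equation}
for the unknowns $\bar g$ and $J_n$. Multiplication by $p_n$ and summation show that its unique solution is
\[
\bar g=\sum_{n=0}^Np_ng_n,\qquad p_n\beta_nJ_n=\sum_{k=0}^np_k(\bar g-g_k).
\]
In particular, $J_n\ge0$ if $g$ is non-decreasing, and $J_n\le0$ if $g$ is non-increasing.

From now on $J$ is the solution for $g_n=n$, so that $\bar g=M$ and $J_n\ge0$. We claim that $K_n=J_n-J_{n+1}\ge0$ for $0\le n<N$. This is clear for $n=N-1$. For $0\le n\le N-2$ the second difference of (\ref{eq:Poisson}) reads
\[
(\beta_n+d_{n+2})K_n-\beta_{n+2}K_{n+1}-d_nK_{n-1}=J_n\Delta^2d_n-J_{n+1}\Delta^2\beta_n\ge0,
\]
where $\Delta$ is the forward difference. Hence the numbers $K_n^-=\max(-K_n,0)$ satisfy
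\[
(\beta_n+d_{n+2})K_n^-\le\beta_{n+2}K_{n+1}^-+d_nK_{n-1}^-.
\]
Multiply by $n+1$ and sum, using $d_0=K_{N-1}^-=0$:
\[
\sum_{n=0}^{N-2}K_n^-\Bigl\{\bigl[(n+1)\beta_n-n\beta_{n+1}\bigr]+\bigl[(n+1)d_{n+2}-(n+2)d_{n+1}\bigr]\Bigr\}\le0.
\]
The first bracket is at least $\beta_0>0$ by concavity, and the second is non-negative by convexity. So all these $K_n^-$ vanish, as claimed.

Differentiate (\ref{eq:Poisson}) in $\mu$. The pair $(\dot M,\dot J)$ solves the same system with $g_n=\dot\beta_nJ_n$. This is a product of two non-negative non-increasing sequences, so $\dot J_n\le0$. Differentiating once more, we see that $(\ddot M,\ddot J)$ solves the system with $g_n=\ddot\beta_nJ_n+2\dot\beta_n\dot J_n\le0$. Therefore $\ddot M\le0$.~$\square$

\paragraph{3. Applications to hypergeometric functions.} We begin with the generalized hypergeometric function in which the parameters $a_1,\ldots,a_p$ and $b_1,\ldots,b_q$ are shifted and the others are fixed:
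\begin{equation}\label{eq:pFq}
{_{p+p'}F_{q+q'}}\left(\left.\!\!\begin{array}{c}a_1+\mu,\ldots,a_p+\mu,\,a'_1,\ldots,a'_{p'}\\ b_1+\mu,\ldots,b_q+\mu,\,b'_1,\ldots,b'_{q'}\end{array}\right|x\right).
\end{equation}
This is the series (\ref{eq:FR}) with
\begin{equation}\label{eq:R}
R(s)=\frac{(a_1+s)\cdots(a_p+s)}{(b_1+s)\cdots(b_q+s)},\qquad f_n=\frac{(a'_1)_n\cdots(a'_{p'})_n}{(b'_1)_n\cdots(b'_{q'})_n}.
\end{equation}

\begin{theo}\label{th:pFq}
Let $a_i,b_j\ge0$ and $a'_i,b'_j>0$. Suppose that $\{f_n\}$ is log-concave, which is automatic when all parameters are shifted. Then the following are equivalent\emph{:}

\emph{a)} the rational function $R$ is concave on $(0,\infty)$\emph{;}

\emph{b)} the series \emph{(\ref{eq:pFq})} is coefficientwise log-concave on $(0,\infty)$\emph{;}

\emph{c)} it has a positive radius of convergence and is log-concave in $\mu>0$ for every positive $x$ below this radius.
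\end{theo}
\textbf{Proof.} Theorem~\ref{th:concave} shows that a) and b) are equivalent. They imply c), because $R(s)=O(s)$ at infinity and $f_{n+1}/f_n$ is bounded. Finally, $x^{-1}\log F_R(\mu,x)\to f_1R(\mu)$ as $x\to0$, so c) implies a).~$\square$

\rem Condition a) holds if $p\in\{q,q+1\}$ and $a_1\le b_1\le a_2\le b_2\le\cdots$, since then all poles of $R$ are simple with negative residues. For ${_2F_1}(a+\mu,b+\mu;c+\mu;x)$ we have $R(s)=s+a+b-c+(c-a)(c-b)/(c+s)$. So for $a,b,c\ge0$ this function is log-concave in $\mu>0$ for all $0<x<1$ exactly when $c$ lies between $a$ and $b$.

To treat all the families (\ref{eq:general}) we need one more lemma.

\begin{lemma}\label{lm:product}
Let $\{u_n\}$ and $\{v_n\}$ be admissible families of positive $C^1$ functions on $I$, both log-concave in $n$ for each $\mu$. Suppose that $u_{n+1}/u_n$ is non-decreasing and $v_{n+1}/v_n$ is non-increasing in $\mu$. Then $\{u_nv_n\}$ is admissible on $I$.
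\end{lemma}
\textbf{Proof.} Let $f_n>0$. For the product family, $W_m=\sum_kp_k(A_k+B_k)$, where
\[
p_k=f_kf_{m-k}u_k(a)u_{m-k}(b)v_k(a)v_{m-k}(b),\qquad A_k=\frac{\dot u_k(a)}{u_k(a)}-\frac{\dot u_{m-k}(b)}{u_{m-k}(b)},
\]
and $B_k$ is defined in the same way by $v$. The sequence $A_k$ is non-decreasing and $B_k$ is non-increasing. Write $p_k=q_kt_k$ with $t_k=v_k(a)/v_k(b)$, a non-decreasing sequence. Admissibility of $\{u_n\}$, applied to the log-concave sequence $f_nv_n(b)$, gives $\sum q_kA_k\ge0$. By Chebyshev's inequality,
\[
\sum q_k\sum q_kt_kA_k\ge\sum q_kt_k\sum q_kA_k\ge0.
\]
Thus $\sum p_kA_k\ge0$. The same argument with the non-increasing sequence $t_k=u_k(a)/u_k(b)$ gives $\sum p_kB_k\ge0$.~$\square$

By a gamma quotient we mean a function $\theta(s)=\prod_i\Gamma(\alpha_i+s)/\prod_j\Gamma(\beta_j+s)$ with finitely many real $\alpha_i$, $\beta_j$. Put
\[
D_r(\theta)=\sum_i(-\alpha_i)^r-\sum_j(-\beta_j)^r,\qquad r=0,1,\ldots
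\]
If all $D_r(\theta)$ vanish, the parameters cancel and $\theta\equiv1$. Otherwise let $r$ be the least index with $D_r(\theta)\ne0$. We have $(\log\Gamma)^{(k+2)}(s)\sim(-1)^kk!\,s^{-k-1}$ for $k\ge0$, so Taylor's formula gives
\begin{equation}\label{eq:asym}
(\log\theta)^{(k+2)}(s)\sim(-1)^k(r+1)_kD_r(\theta)\,s^{-r-k-1},\qquad s\to\infty,\quad k\ge0.
\end{equation}
Hence $\theta\not\equiv1$ is log-concave near infinity if and only if its first non-zero $D_r(\theta)$ is negative. This makes the conditions of the next theorem explicit.

\begin{theo}\label{th:class}
Let $\chi$ be a gamma quotient, let $\phi$ be given by \emph{(\ref{eq:general})} with real $a_i$, $b_j$, and put $\sigma=\sum a_i-\sum b_j$. The family $\{\chi(\mu)\phi(\mu+n)/n!\}$ is admissible on some half-line $[\mu_0,\infty)$ if and only if one of the following holds\emph{:}

\emph{a)} $p\le q$, and both $\chi(s)\phi(s)$ and $\chi(s)$ are log-concave near infinity\emph{;}

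\emph{b)} $p=q+1$, and both $\chi(s)\phi(s)$ and $\chi(s)\Gamma(s+\sigma)$ are log-concave near infinity.
\end{theo}
\textbf{Proof.} Throughout, $\mu$ and $s$ are large. We have $\phi(s+1)/\phi(s)=R(s)$ with $R$ from (\ref{eq:R}). When $p=q+1$, put $\theta(s)=\phi(s)/\Gamma(s+\sigma)$. Then $D_0(\theta)=D_1(\theta)=0$, so that $\theta\to1$ and $(\log\theta)'\to0$ at infinity. Moreover,
\begin{equation}\label{eq:factor}
u_n(\mu)=\chi(\mu)\Gamma(\mu+\sigma)\cdot\frac{(\mu+\sigma)_n}{n!}\cdot\theta(\mu+n).
\end{equation}

\emph{Necessity.} One-term series show that each $\chi(\mu)\phi(\mu+n)$ is log-concave on $[\mu_0,\infty)$. Taking $n=0$, and then $n\to\infty$, we see that $\chi\phi$ and $\chi$ are log-concave there. If $p=q+1$, take $f_n\equiv1$. By (\ref{eq:factor}), $(1-x)^{\mu+\sigma}F(\mu,x)\to\chi(\mu)\Gamma(\mu+\sigma)$ as $x\uparrow1$, so this limit is log-concave.

It remains to exclude $p\ge q+2$. Take $f_n\equiv1$ and fix $\mu$. By Stirling's formula, $u_n(\mu)\asymp(n!)^{p-q-1}(n+1)^\tau$ for some real $\tau$. Since $\binom mk\ge2^k$ for $k\le m/2$, the coefficient at $x^m$ in $F(\mu,x)^2$ is at most
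\[
Cu_m(\mu)\sum_{k\le m/2}\binom mk^{-1}(k+1)^{|\tau|}=O(u_m(\mu)).
\]
The coefficient at $x^m$ in $F(\mu-1,x)F(\mu+1,x)$ is at least $u_0(\mu-1)u_m(\mu+1)$. But $u_m(\mu+1)/u_m(\mu)=R(\mu+m)\chi(\mu+1)/\chi(\mu)\to\infty$ as $m\to\infty$. So the family is not admissible.

\emph{Sufficiency.} We have $u_n(\mu)=\chi(\mu)\phi(\mu)[\mu]_n/n!$. If $R$ is concave near infinity, the claim follows from (iii) and Theorem~\ref{th:concave}, applied to a translate of $R$.

Let $p\le q$. If the first non-zero $D_r(\phi)$ is negative, then by (\ref{eq:asym}) Theorem~\ref{th:large} applies with $\nu=r+1$, and (iii) takes care of $\chi$. Otherwise $\phi$ is log-convex near infinity. Then the rational function $R$ is bounded and non-decreasing near infinity, and hence concave there.

Let $p=q+1$. If $\theta\equiv1$, then $R$ is linear. Otherwise let $D=D_r(\theta)$, $r\ge2$, be the first non-zero term. By (\ref{eq:asym}),
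\[
(\log\theta)''\sim Ds^{-r-1},\qquad(\log\theta)'\sim-\frac Drs^{-r}.
\]
If $D>0$, the rational function $R(s)-s-\sigma=(s+\sigma)(\theta(s+1)/\theta(s)-1)$ is asymptotic to $-Ds^{1-r}/r$, so $R$ is concave near infinity. If $D<0$, then $\theta$ is increasing near infinity. It is also concave there, because $\theta''/\theta=(\log\theta)''+O(s^{-2r})$. By (iv), the family $\{\theta(\mu+n)\}$ is admissible on a half-line. So is $\{(\mu+\sigma)_n/n!\}$, which is log-concave in $n$ for $\mu+\sigma\ge1$. These two families satisfy the hypotheses of Lemma~\ref{lm:product}. Now (\ref{eq:factor}) and (iii) finish the proof.~$\square$

\rem Conjectures~1 and~2 of \cite{KK3} concern the case $\chi=1$. Under conditions which make $R$ decreasing, and so make $\phi$ log-concave near infinity, they assert ordinary and coefficientwise log-concavity on $[1,\infty)$. By Theorem~\ref{th:class} this is true on a half-line depending only on the shifted parameters. No fixed half-line will do. Indeed, take $p=1$, $q=N+1$, all $a_i,b_j$ equal to $1$, and $f_n\equiv1$. This choice satisfies the conditions of \cite{KK3}. For any $y>2$,
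\[
F(\mu,y^N)^{1/N}=\left(\sum_{n=0}^\infty\frac1{n!}\Bigl(\frac{y^n}{\Gamma(\mu+1+n)}\Bigr)^N\right)^{1/N}\longrightarrow\max_{n\ge0}\frac{y^n}{\Gamma(\mu+1+n)},\qquad N\to\infty.
\]
Near $\mu=y-1$ the limit equals $\max(1,y/(\mu+1))/\Gamma(\mu+1)$, whose logarithm has a convex corner. So for large $N$ even ordinary log-concavity fails near $\mu=y-1$.

Next we prove the conjecture of Karp and Sitnik.

\begin{theo}\label{th:Kummer}
Let $c,\delta>0$ and
\[
q(x)=\frac{{_1F_1}(b+\delta;c;x)\,{_1F_1}(a;c;x)}{{_1F_1}(a+\delta;c;x)\,{_1F_1}(b;c;x)}.
\]

\emph{a)} If $b>a>0$, then $q$ decreases strictly on $(0,\infty)$ from $1$ to $\dfrac{\Gamma(a+\delta)\Gamma(b)}{\Gamma(b+\delta)\Gamma(a)}$.

\emph{b)} If $a<b<c-\delta$, then $q$ increases strictly on $(-\infty,0)$ from $\dfrac{\Gamma(c-a-\delta)\Gamma(c-b)}{\Gamma(c-b-\delta)\Gamma(c-a)}$ to $1$.
\end{theo}
\textbf{Proof.} Apply Theorem~\ref{th:monotone} with $R(s)=s$ and $f_n=1/(c)_n$. The sequence $d_n=n(c+n-1)$ is convex, so in case a) $q$ is non-increasing. Its limit follows from ${_1F_1}(a;c;x)\sim\Gamma(c)e^xx^{a-c}/\Gamma(a)$ and is less than $1$. Being analytic and non-constant, $q$ is strictly monotone. Kummer's transformation ${_1F_1}(a;c;x)=e^x{_1F_1}(c-a;c;-x)$ reduces b) to a), with $c-b-\delta$ and $c-a-\delta$ in place of $a$ and $b$.~$\square$

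For the families studied in \cite{KK1,KK2} we obtain explicit intervals.

\begin{theo}\label{th:KK}
The following families are admissible on $[0,\infty)$\emph{:}
\[
\mathrm{a)}\ \frac{(\alpha+\mu)_n}{(\gamma+\mu)_n\,n!},\ \ \gamma\ge\alpha>0;\qquad
\mathrm{b)}\ \frac{\Gamma(\alpha+\mu+n)}{\Gamma(\gamma+\mu+n)\,n!},\ \ \alpha\ge\gamma>0;
\]
\[
\mathrm{c)}\ \frac{(\alpha+\mu)_n}{\Gamma(\gamma+\mu+n)\,n!},\ \ \alpha,\gamma>0.
\]

\emph{d)} For $0<\alpha\le1$ the Mittag-Leffler family $\{1/\Gamma(\mu+\alpha n)\}$ is admissible on $[\alpha,\infty)$. On each open subinterval of $(0,1)$, the function $\mu\mapsto\sum x^n/\Gamma(\mu+n)$ fails to be log-concave for large $x$.
\end{theo}
\textbf{Proof.} Part a) is Theorem~\ref{th:concave} with $R(s)=(\alpha+s)/(\gamma+s)$.

For b), put $\phi_d(s)=\Gamma(s+d)/\Gamma(s)$, $d\ge0$. We show that $\{\phi_d(\mu+n)/n!\}$ is admissible on $(0,\infty)$. The function $\phi_d$ is log-concave, and $\phi_d(s)/\phi_d(s+1)=s/(s+d)$ is a Bernstein function. Split the weights in $m!\,W_m$ as
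\[
\binom mkf_kf_{m-k}=f_0f_m\binom mk+\binom mk(f_kf_{m-k}-f_0f_m).
\]
The second part is a non-negative combination of indicators of intervals $r\le k\le m-r$ with $r\ge1$. Its contribution is non-negative by (\ref{eq:window}), since $a+r>1$. It remains to prove that $(\partial_a-\partial_b)S_m^d\ge0$ for $0<a<b$, where
\[
S_m^d(a,b)=\sum_{k=0}^m\binom mk\phi_d(a+k)\phi_d(b+m-k).
\]
For $m=0$ this is log-concavity of $\phi_d$. For $0\le d\le1$ it follows from (iv), because $\phi_d$ is then a Bernstein function: $\phi_0=1$, $\phi_1=s$, and
\[
\phi_d(s)=\frac d{\Gamma(1-d)}\int_0^1(1-t^s)\,t^{d-1}(1-t)^{-1-d}dt,\qquad0<d<1.
\]
For $d>1$ direct calculation gives $S_1^d(s,t)=2\phi_d(s)\phi_d(t)+d(s+t)\phi_{d-1}(s+1)\phi_{d-1}(t+1)$. By Pascal's rule,
\[
S_{m+1}^d(a,b)=2S_m^d(a,b)+d(a+b+m)S_m^{d-1}(a+1,b+1).
\]
Induction on $m$, for all $d\ge0$ at once, proves b).

The family c) is obtained by dividing a) by $\Gamma(\gamma+\mu)$ if $\gamma\ge\alpha$, and by dividing b) by $\Gamma(\alpha+\mu)$ if $\alpha\ge\gamma$. So (iii) applies.

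For d), use Theorem~\ref{th:Bernstein} with $\phi(s)=1/\Gamma(\alpha s)$, for which $\rho(s)=\phi_\alpha(\alpha s)$, and rescale $\mu$. Finally, in terms of the upper incomplete gamma function,
\[
F(\mu,x)=\sum_{n=0}^\infty\frac{x^n}{\Gamma(\mu+n)}=x^{1-\mu}e^x\Bigl(1-\frac{\Gamma(\mu-1,x)}{\Gamma(\mu-1)}\Bigr),
\]
and $\Gamma(\mu-1,x)\sim x^{\mu-2}e^{-x}$ as $x\to\infty$. Hence for $0<\mu-h<\mu+h<1$
\[
\log\frac{F(\mu-h,x)F(\mu+h,x)}{F(\mu,x)^2}\sim-\frac{x^{\mu+h-2}e^{-x}}{\Gamma(\mu+h-1)}>0.\qquad\square
\]

\rem Part a) is Conjecture~1 of \cite{KK2}. Parts b) and c) allow arbitrary real shifts in two further families studied there. Part d) shows that the log-concavity asserted on $(0,\infty)$ by Conjecture~1 of \cite{KK1} holds on $[1,\infty)$ and on no larger interval.

We conclude with the three families whose coefficientwise log-concavity was conjectured by Karp and Zhang \cite{KZ}.

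\begin{theo}\label{th:KZ}
The following families are admissible on $(0,\infty)$\emph{:}
\[
\mathrm{a)}\ \frac{(\mu)_{2n}}{(\mu+1)_n\,n!};\qquad
\mathrm{b)}\ \frac{(2\mu)_n}{(\mu)_n\,n!};\qquad
\mathrm{c)}\ \frac{(\mu)_{3n}}{(3n-1)!}\quad(\text{with }u_0=0).
\]
In case \emph{a)} the series \emph{(\ref{eq:F})} is also coefficientwise log-convex for positive log-convex $\{f_n\}$.
\end{theo}
\textbf{Proof.} a) It is classical that $\sum u_n(\mu)x^n=C(x)^\mu$, where $C(x)=(1-\sqrt{1-4x})/(2x)$ and $\log C(x)=\sum_{j\ge1}\binom{2j}jx^j/(2j)$. So (\ref{eq:gen}) holds with positive constants $c_j$. The ratio
\[
\frac{u_{n+1}}{u_n}=\frac{(\mu+2n)(\mu+2n+1)}{(n+1)(\mu+n+1)}
\]
has logarithmic derivative at least $2/(\mu+2n+1)-1/(\mu+n+1)>0$. Both parts of Lemma~\ref{lm:gen} apply.

b) Put $R_i=(2\mu+i)/(\mu+i)$ and
\[
\gamma_i=\frac{\dot R_i}{R_i}=\frac2{2\mu+i}-\frac1{\mu+i}=\frac i{(\mu+i)(2\mu+i)}\ge0.
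\]
The ratio $u_{n+1}/u_n=R_n/(n+1)$ is non-decreasing in $\mu$, and $\dot u_0=\dot u_1=0$. So (\ref{eq:gen}) holds with $c_j=0$ for $j\ne2$ and
\[
c_2(\mu,k)=\frac{R_kR_{k+1}}{(k+1)(k+2)}\sum_{i=1}^{k+1}\frac i{(\mu+i)(2\mu+i)}.
\]
This is $R_kR_{k+1}/2$ times the mean, with weights $i$, of the first $k+1$ terms of a decreasing sequence. Both factors decrease in $k$. The logarithmic derivative in $\mu$ of $R_kR_{k+1}/((\mu+i)(2\mu+i))$, for $i\le k+1$, is at most
\[
\gamma_k+\gamma_{k+1}-\frac1{\mu+k+1}-\frac2{2\mu+k+1}=\gamma_k-\frac2{\mu+k+1}\le0.
\]
So Lemma~\ref{lm:gen} applies.

c) Let $m\ge2$, and let $T$ have the beta distribution with parameters $a$, $b$. The coefficient at $x^m$ in $F(a,x)F(b,x)$ equals
\[
\frac{(a+b)_{3m}}{(3m-2)!}\,\E\sum_{k=1}^{m-1}f_kf_{m-k}\binom{3m-2}{3k-1}T^{3k}(1-T)^{3m-3k}=\frac{(a+b)_{3m}}{(3m-2)!}\,\E h(|1-2T|),
\]
where $h=\sum_{k=1}^{m-1}f_kf_{m-k}h_k$ and
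\[
h_k(y)=2^{-3m}\binom{3m-2}{3k-1}(1-y^2)^{3m/2}\cosh\bigl(3(m-2k)\operatorname{artanh}y\bigr).
\]
The density of $|1-2T|$ is proportional to $(1-y^2)^{(a+b)/2-1}\cosh((b-a)\operatorname{artanh}y)$. For fixed $a+b$ these laws increase with $|b-a|$ in the likelihood ratio order. So it suffices to prove that $h'\le0$ on $(0,1)$. Now $h_k'/h_k$ increases with $|m-2k|$, while $f_kf_{m-k}$ does not increase. Chebyshev's inequality gives $h'\sum h_k\le h\sum h_k'$, so we may assume $f_n\equiv1$.

For $m=2$ and $m=3$ the function $h$ is a positive multiple of $(1-y^2)^3$ and of $(1-y^2)^3(1+3y^2)$ respectively, and both decrease. Let $m\ge4$ and $M=3m-3\ge9$. Summation with cube roots of unity gives
\[
12h=(1-y^2)Q,\qquad Q=1+(-1)^m2^{-M}\operatorname{Re}(1+i\sqrt3\,y)^{M+1}>0.
\]
Put $\sqrt3\,y=\tan\vartheta$ with $0<\vartheta<\pi/3$, and $z=2\cos\vartheta\in(1,2)$. Then
\[
1-y^2=\tfrac43(1-z^{-2}),\qquad Q\ge1-2z^{-M},\qquad Q'(y)=-\sqrt3(M+1)z^{-M}\sin\bigl(M(\pi/3-\vartheta)\bigr).
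\]
We need $(1-y^2)Q'\le2yQ$. If $\vartheta\ge\pi/3-\pi/M$, then $Q'\le0$. Otherwise we use $|\sin(M(\pi/3-\vartheta))|=|\sin M\vartheta|\le\min(M\tan\vartheta,1)$, which reduces the claim to
\begin{equation}\label{eq:cubic}
\bigl[2(M+1)(1-z^{-2})\min(M,\cot\vartheta)+2\bigr]z^{-M}\le1.
\end{equation}
For $\vartheta\le\pi/6$ the left side is at most $(\frac32M(M+1)+2)3^{-M/2}\le137/(81\sqrt3)<1$. For $\pi/6<\vartheta<\pi/3-\pi/M$ put $\tau=M\log z$. Since $1-z^{-2}\le2\log z$ and $\cot\vartheta\le\sqrt3$, the left side of (\ref{eq:cubic}) is at most $(8\tau+2)e^{-\tau}$. The function $t\mapsto\log(2\cos(\pi/3-t))$ is concave and vanishes at $0$. Hence
\[
\tau\ge M\log\bigl(2\cos(\pi/3-\pi/M)\bigr)\ge9\log\bigl(2\cos(2\pi/9)\bigr)>3.6,
\]
and $(8\tau+2)e^{-\tau}<30.8\,e^{-3.6}<1$.~$\square$

\end{document}
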